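\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\st}{\;|\;}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Proj}{\mathrm{Proj}}
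\newcommand{\Fin}{\mathit{Fin}}

\begin{document}
\title{Rational $G$-spectra determine $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact connected Lie group is determined, among all
compact Lie groups, by the homotopy category of its finite rational
spectra. Neither the smash product nor the triangulation is needed. In
rank at least 2, every equivalence preserves geometric isotropy in the
maximal torus, up to an isomorphism of groups. For an arbitrary compact
Lie group, the tensor triangulated category of rational $G$-spectra
determines the identity component and the number of components.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}
Greenlees has conjectured \cite{AGconj} that the rational $G$-spectra
of a compact Lie group $G$ are modelled by differential objects in an
abelian category $\cA(G)$, built from the closed subgroups of $G$ and
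their Weyl groups. Cases that have been worked out include tori
\cite{tnqcore}, the toral block of any group \cite{AGtoral,gtoralq},
and $U(2)$ \cite{u2q}. The last of these shows that a model can depend
on fine information about conjugacy and normalizers, even when its
division into blocks is inherited from a smaller group.

This paper is about the converse problem. One rationalizes in order to
discard the stable stems and keep the group theory, so it is natural to
ask how much of the group theory is actually kept. There are good
reasons to expect a loss. Free rational $G$-spectra cannot detect
finite covers of a connected group, and cannot tell $Sp(n)$ from
$SO(2n+1)$. The contribution of any other subgroup is a category of free
spectra for its Weyl group, so it is equally insensitive. In the model
for the circle all finite subgroups are interchangeable, so not even the
order of a subgroup is visible. We prove that for connected groups,
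nonetheless, nothing is lost.

\subsection{The results}
Write $\cC_G$ for the homotopy category of finite (that is, compact)
rational $G$-spectra. A {\em graded equivalence} is an equivalence of
categories $F$ together with a natural isomorphism $F\Sigma\cong\Sigma
F$. It is automatically $\Q$-linear, and it is not required to preserve
triangles, smash products or the sphere.

\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group and let $G'$ be any compact
Lie group. If there is a graded equivalence $\cC_G\simeq\cC_{G'}$, then
$G\cong G'$.
\end{thm}

In particular two different connected groups never have the same
algebraic model, or even derived equivalent ones. The theorem also has
an integral consequence.

\begin{cor}\label{cor:integral}
The conclusion of Theorem \ref{thm:main} holds if $\cC_G$ is replaced by
the homotopy category of all $G$-spectra or of finite $G$-spectra, taken
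integrally, rationally, or localized at any one prime.
\end{cor}

Except in rank 1, the equivalence itself comes from an isomorphism of
groups, as far as subgroups of the maximal torus can tell.

\begin{thm}\label{thm:rigid}
Let $G$ be connected of rank at least 2, with maximal torus $\T$, and
let $F:\cC_G\lra\cC_{G'}$ be a graded equivalence. There is an
isomorphism $f:G\lra G'$ such that
$$\Phi^KX\simeq 0\quad\Longleftrightarrow\quad\Phi^{f(K)}FX\simeq 0$$
for all finite rational $G$-spectra $X$ and all closed subgroups
$K\subseteq\T$.
\end{thm}

Theorem \ref{thm:main} is false when both groups are allowed to be
disconnected (Example \ref{eg:finite}). If the smash product is
retained, only a finite ambiguity remains.

\begin{thm}\label{thm:tensor}
Let $G$ and $G'$ be arbitrary compact Lie groups whose homotopy
categories of rational spectra are equivalent as tensor triangulated
categories. Then $G_e\cong G'_e$ and $|\pi_0G|=|\pi_0G'|$. In particular
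there are only finitely many possibilities for $G'$ once $G$ is given.
\end{thm}

We do not determine the remaining ambiguity for disconnected groups.
None of the proofs assumes the existence of $\cA(G)$.

The reason an integral lattice can be found in a rational category is
as follows. Two finite subgroups of $\T$ may or may not be cotoral in
the same subgroup of codimension 1. In rank at least 2, the set of
directions in which this happens is defined by congruences. The category
remembers these sets of directions, and the congruences remember the
lattice.

\subsection{Related work}
A connected group is determined by the normalizer of its maximal torus
in the semisimple case \cite{CWW}, and a compact Lie group is determined
by its classifying space \cite{Notbohm}. Both are statements about
integral data. On the rational side, Greenlees \cite{spcQ,spcgq} showed
that the Balmer spectrum of $\cC_G$ is the space of conjugacy classes of
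subgroups. Its construction uses the smash product, and it does not
attach orders to the subgroups. We know of no earlier result recovering
a group of positive dimension from its rational spectra.

Our strategy follows Bondal and Orlov \cite{BO}: first recognize the
objects supported at a point, and then recover the geometry from maps
into them. Lemma \ref{lem:dim} is a version of their use of Serre
duality. Defining supports by the action of a ring in the graded centre
is an idea of Benson, Iyengar and Krause \cite{BIK}. The facts about
rational $G$-spectra that we use are due to tom Dieck, Greenlees,
Shipley and others, and are listed in Section \ref{sec:background}.

\subsection{Contents}
In Section \ref{sec:isolated} we characterize the objects of finite
support without reference to the smash product. In Section
\ref{sec:rings} we extract a ring from each isolated point, and show
that its primes detect geometric fixed points. In Section
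\ref{sec:admissible} we deduce that an equivalence matches up the finite
subgroups of the two maximal tori. Section \ref{sec:lattice} is pure
algebra: it explains how to recognize a lattice from the lines on which
its sublattices agree. This is applied in Section \ref{sec:roots} to
recover the root datum. Section \ref{sec:end} contains the proofs of the
theorems and some examples.

\subsection{Notation}
Subgroups are closed. Spectra and cohomology are rational unless we say
otherwise. We write $[X,Y]_*$ for graded maps, $DX$ for the dual, $G_e$
for the identity component and $W_G(K)=N_G(K)/K$. A subgroup $K$ is {\em
cotoral} in $H$ if it is normal and $H/K$ is a torus. The space $\fX_G$
of conjugacy classes of subgroups is compact and metrizable in the {\em
h-topology}, which is induced by the Hausdorff metric.

Fix a maximal torus $\T$ of $G$, of rank $r$. We write $\Lambda$ for its
character lattice, $\Delta\subset\Lambda$ for the roots of $G_e$, and $W$
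for the image of $N_G(\T)$ in $GL(\Lambda)$. Put $V=\Lambda\otimes\Q$ and
$P=\Sym(V)=H^*(B\T)$. For any subgroup $N\subseteq\Lambda$, let
$N^\perp\subseteq\T$ be the common kernel of the characters in $N$. Two
subgroups of $\T$ are conjugate in $G$ exactly when they are in the same
$W$-orbit. A prime attached to a symbol denotes the same object for
$G'$.

\section{Background}\label{sec:background}
The {\em support}, or geometric isotropy, of $X$ is
$\supp(X)=\{(K)\st\Phi^KX\not\simeq0\}$, where $\Phi^KX$ is considered
non-equivariantly. We write
$$\wp_K=\{X\in\cC_G\st\Phi^KX\simeq0\}.$$
Testing on orbits shows that $\wp_K=\wp_H$ only if $K$ and $H$ are
conjugate. We use the following known results.

\medskip\noindent{\bf (A) Supports} \cite{spcQ,BGH}.
The support of a finite spectrum is open and closed in the h-topology,
and is closed under passage to cotoral subgroups. The $\wp_K$ are the
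Balmer primes of $\cC_G$, and $\wp_K$ is a closed point if $K$ has no
proper cotoral subgroup. A finite spectrum whose support is a finite set
of closed points splits as a wedge of spectra, each supported at one of
them \cite[Theorem 2.11]{Balmer}.

\medskip\noindent{\bf (B) The Burnside ring} \cite[Chapter 5]{tD}.
The ring $[S^0,S^0]^G_0$ is the ring of locally constant $\Q$-valued
functions on the profinite space $\Phi G$ of conjugacy classes with
finite Weyl group. The degree $\phi_K$ on $K$-fixed points is continuous
in $K$. It is evaluation at $\omega(K)$, the inverse image in $N_G(K)$ of
a maximal torus of $W_G(K)$.

\medskip\noindent{\bf (C) Geometric fixed points} \cite[II.9, V.7]{LMS}.
If $N$ is normal and all subgroups in $\supp(Z)$ contain $N$, then
$\pi_*^GZ\cong\pi_*^{G/N}\Phi^NZ$. If $\supp(Z)\subseteq\{(K)\}$, then
$\Phi^KZ$ is a free $W_G(K)$-spectrum and $\Phi^K$ induces an
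isomorphism $\pi_*^GZ\cong\pi_*^{W_G(K)}\Phi^KZ$.

\medskip\noindent{\bf (D) Free spectra} \cite{gfreeq2}.
Let $Q$ be a compact Lie group of rank $s$, and let
$A=H^*(BQ_e)[\pi_0Q]$ be the twisted group ring. For a free $Q$-spectrum
$Y$, the homology $h(Y)=H_*(EQ_+\sm_{Q_e}Y)$ is a torsion $A$-module. Up
to a shift and a sign character it is $\pi^{Q_e}_*Y$. The spectrum
$E=EQ_+\sm(\pi_0Q)_+$ has $h(E)=A^\vee$, the graded dual of $A$, and
$[Y,E]_*\cong\Hom_A(h(Y),h(E))$. The Adams spectral sequence based on $h$
converges and is concentrated in rows $0,\ldots,s$. Consequently a
composite of $s+1$ maps of free spectra, each zero on $h$, is null.

\medskip\noindent{\bf (E) The localization theorem} (Borel, Hsiang,
Quillen; see \cite{spcQ}). Let $C$ be a subtorus of a torus $T$, and let
$\cE$ be the multiplicative set generated by the Euler classes of the
characters which are non-trivial on $C$. For a finite $T$-spectrum $X$,
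$$\cE^{-1}H_T^*(X)\cong\cE^{-1}H^*(BT)\otimes_{H^*(BT/C)}H^*_{T/C}(\Phi^CX),$$
where $H^*_T$ is Borel cohomology.

\medskip\noindent{\bf (F) Finite isotropy} \cite{split}.
If $\Fin$ is the family of finite subgroups, then
$E\Fin_+\simeq\bigvee_{(K)\in\Fin}E\langle K\rangle$, where $E\langle
K\rangle$ has support $\{(K)\}$.

\section{Isolated points}\label{sec:isolated}
Let $\cB_K\subseteq\cC_G$ consist of the objects with support in
$\{(K)\}$. For a compact Lie group $Q$, let $\cF_Q$ be the category of
finite free $Q$-spectra, which is the thick subcategory generated by
$Q_+$.

\begin{lemma}\label{lem:point}
Suppose $\cB_K\neq0$, and put $Q=W_G(K)$. Then $\Phi^K:\cB_K\lra\cF_Q$ is
an equivalence, and
$$[X,Y]^G_*\cong[\Phi^KX,\Phi^KY]^Q_*\qquad(X\in\cC_G,\ Y\in\cB_K).$$
The hypothesis holds whenever $K$ is finite.
\end{lemma}

\begin{proof}
If $\cB_K\neq0$, then by (A) the class $(K)$ is h-isolated and $K$ has no
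proper cotoral subgroup. By (B) the Burnside ring of $K$ then contains an
idempotent $e_K$ with support $\{K\}$. Such an idempotent also exists for
every finite $K$. The spectrum $G_+\sm_Ke_KS^0$ lies in $\cB_K$, and its
geometric $K$-fixed points are $Q_+$.

The displayed formula is (C) for $Z=DX\sm Y$. It shows that $\Phi^K$ is
full and faithful on $\cB_K$. The essential image is a thick subcategory
of $\cF_Q$ containing $Q_+$, so it is all of $\cF_Q$.
\end{proof}

The following subcategory is visibly preserved by graded equivalences:
$$\cC_G^0=\{Y\in\cC_G\st[X,Y]_*\mbox{ has finite total dimension for all
}X\in\cC_G\}.$$

\begin{prop}\label{prop:finite}
The category $\cC_G^0$ is the direct sum of the categories $\cB_K$.
\end{prop}

\begin{proof}
Lemma \ref{lem:point} shows that $\cB_K\subseteq\cC_G^0$, and that there
are no non-zero maps between different $\cB_K$. Suppose $Y\in\cC_G^0$. By
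(A) it suffices to show that $\supp(Y)$ is finite and that its members
have no proper cotoral subgroups. The second condition says that they
have finite abelianization.

Let $H$ be in the support, and let $Z$ be the restriction of $Y$ to $H$.
Both $\pi_*^HZ=[G/H_+,Y]_*$ and $[Z,Z]^H_*=[G_+\sm_HZ,Y]_*$ are finite
dimensional. The Burnside ring of $H$ therefore acts on $Z$ through its
values at finitely many points of $\Phi H$, one of which is $H$. Choose
an idempotent $e$ which is 1 at $H$ and 0 at the others. Every
idempotent vanishing at $H$ annihilates $eZ$. Hence by (A) and (B)
\begin{equation}\label{eq:eZ}
\supp(eZ)=\{K\st K\mbox{ is cotoral in }H\}.
\end{equation}

Suppose some $H$ in the support has infinite abelianization $\bar H$, and
choose such an $H$ of least dimension. Then $\dim\bar H=1$, since
otherwise the kernel of a surjection from $H$ to the circle would be a
smaller example. By \eqref{eq:eZ} and (C), the finite $\bar H$-spectrum
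$\bar Z=\Phi^{[H,H]}eZ$ has finite dimensional equivariant homotopy. Its
support consists of $\bar H$ and the infinitely many finite subgroups $K$
for which $\bar H/K$ is a circle. In the cofibre sequence
$$E\Fin_+\sm\bar Z\lra\bar Z\lra\widetilde E\Fin\sm\bar Z$$
the last term has the homotopy of $\Phi^{\bar H}\bar Z$, which is finite
dimensional. By (F) and (C), the homotopy of the first term has a summand
for each such $K$, namely the equivariant homotopy of a non-zero free
$\bar H/K$-spectrum. All these summands are non-zero by (D). This is a
contradiction, so every member of $\supp(Y)$ has finite abelianization.

If the support were infinite, it would contain a limit $(H)$ of other
classes $(K_n)$ in the support, since it is h-closed. By the
Montgomery--Zippin theorem we may suppose that the $K_n$ are proper
subgroups of $H$ converging to $H$. For large $n$ we have
$\phi_{K_n}(e)=1$, so $K_n$ lies in $\supp(eZ)$. By \eqref{eq:eZ} it is a
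proper cotoral subgroup of $H$, and we have just seen that there are
none.
\end{proof}

\section{Rings and supports}\label{sec:rings}
\subsection{The centre}
If $\cB$ is a category with suspension, let $Z(\cB)$ be the even part of
its graded centre. A homogeneous element is a family of maps
$z_Y\in[Y,Y]_{-2n}$ commuting with all graded maps. This is a commutative
graded ring, and it is invariant under graded equivalence. Since
$[EQ_+,EQ_+]^Q_*=H^{-*}(BQ)$, the smash product gives a ring map
$H^*(BQ)\lra Z(\cF_Q)$.

\begin{lemma}\label{lem:centre}
(i) The ring $Z(\cF_Q)$ has finitely many idempotents. For each non-zero
idempotent $e$, the ring $eZ(\cF_Q)$ has Krull dimension equal to the
rank of $Q$.

(ii) If $\pi_0Q$ acts faithfully on $H^*(BQ_e)$, then $H^*(BQ)$ maps
isomorphically to the quotient of $Z(\cF_Q)$ by its nilradical.
\end{lemma}

\begin{proof}
We use the notation of (D). An element $z$ of the centre acts naturally
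and $A$-linearly on $h(Y)$ for finite $Y$. The homology of any free
spectrum is the colimit of the homologies of the finite free spectra
mapping to it, so the action extends to all free spectra. On
$h(E)=A^\vee$ it commutes with the maps induced by $[E,E]_*$, and these
are all the $A$-linear endomorphisms. It is therefore multiplication by
an element $\rho(z)$ of the centre $Z(A)$ of $A$.

If $Y$ is finite, then $h(Y)$ embeds in a finite sum of shifts of
$A^\vee$, and the embedding is induced by a map of spectra. Hence $z$
acts on $h(Y)$ as $\rho(z)$. We obtain ring maps
$$H^*(BQ)\lra Z(\cF_Q)\stackrel{\rho}\lra Z(A)$$
whose composite is the inclusion. If $\rho(z)=0$ then $z^{s+1}=0$ by (D).

Now $A$ is finitely generated and torsion free as a module over the
domain $H^*(BQ)$, which has Krull dimension $s$. Thus $\rho(eZ(\cF_Q))$
is a finite extension of $H^*(BQ)$, and (i) follows. If the action is
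faithful then $Z(A)=H^*(BQ_e)^{\pi_0Q}=H^*(BQ)$, which gives (ii).
\end{proof}

An {\em atom} of $\cC_G$ is the summand of $\cC_G^0$ cut out by a
primitive idempotent of $Z(\cC^0_G)$. Its {\em rank} is the Krull
dimension of its centre. Graded equivalences take atoms to atoms of the
same rank. By Proposition \ref{prop:finite} and Lemma \ref{lem:centre},
each non-zero $\cB_K$ is a finite sum of atoms, all having the rank of
$W_G(K)$, and every atom arises in this way.

The dimension of the Weyl group is also visible.

\begin{lemma}\label{lem:dim}
The dimension of $Q$ is the unique integer $m$ for which there is a
non-zero $Y\in\cF_Q$ with $\dim[Y,X]_n=\dim[X,Y]_{m-n}$ for all
$X\in\cF_Q$ and all $n$.
\end{lemma}

\begin{proof}
Let $d=\dim Q$. We have $[Q_+,X]_n=\pi_nX$, and the Wirthm\"uller
isomorphism gives $[X,Q_+]_{d-n}=\pi_{-n}DX$. These spaces are dual, so
$Y=Q_+$ will do for $m=d$. Given any $Y$ and $m$ as in the statement,
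$$\dim\pi_{m-n}Y=\dim[Q_+,Y]_{m-n}=\dim[Y,Q_+]_n=\dim\pi_{d-n}Y.$$
Since $\pi_*Y$ is non-zero and finite dimensional, $m=d$.
\end{proof}

\subsection{Finite subgroups of the torus}
Let $L\subseteq\Lambda$ have finite index, and let $W_L$ be its
stabilizer in $W$. The subgroup $K=L^\perp$ is finite, and $\T/K$ is a
maximal torus of $W_G(K)$ with character lattice $L$. We write
$$\cB(L)=\cB_K\qquad\mbox{and}\qquad R(L)=H^*(BW_G(K))=P^{W_L}.$$
The Lie algebra of $W_G(K)$ consists of the $K$-fixed vectors in that of
$G$, so
\begin{equation}\label{eq:dim}
\dim W_G(K)=r+|\Delta\cap L|.
\end{equation}
For any subgroup $N\subseteq\Lambda$ we write $\wp(N)=\wp_{N^\perp}$.
Thus $\wp(N_1)=\wp(N_2)$ if and only if $N_1$ and $N_2$ lie in the same
$W$-orbit.

The ring $R(L)$ acts on $\cB(L)$. For $X\in\cC_G$, let $I_L(X)$ be the
radical of the ideal
$$\{z\in R(L)\st z\mbox{ annihilates }[X,Y]_*\mbox{ for every }Y\in\cB(L)\}.$$
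Although it is defined using a single finite subgroup, this ideal detects
all the subgroups of $\T$ in which that subgroup is cotoral.

\begin{lemma}\label{lem:support}
Let $\fq$ be a homogeneous prime of $P$, and let $U=\fq\cap V$ be the
space of linear forms in it. Then
$$\wp(L\cap U)=\{X\in\cC_G\st I_L(X)\not\subseteq\fq\}.$$
\end{lemma}

\begin{proof}
Put $K=L^\perp$, $Q=W_G(K)$ and $Z=D\Phi^KX$. By Lemma \ref{lem:point},
the groups $[X,Y]_*$ with $Y\in\cB(L)$ are the groups $\pi_*^Q(Z\sm Y')$
with $Y'\in\cF_Q$. If $z$ annihilates all of these, then by passage to
colimits it annihilates $\pi^Q_*(Z\sm E)$, which is a shift of $h(Z\sm
EQ_+)$. Conversely, if $z$ annihilates $h(Z\sm EQ_+)$, then $z^{r+1}$ is
null on $Z\sm EQ_+$ by (D), and hence on $Z\sm Y'$ for all free $Y'$.

The dual of $h(Z\sm EQ_+)$ is $H^*_{Q_e}(Z)$. The finitely generated
$P$-module
$$M=H^*_{\T/K}(Z)\cong P\otimes_{H^*(BQ_e)}H^*_{Q_e}(Z)$$
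has the same annihilator in $R(L)$, because $P$ is free over
$H^*(BQ_e)$. Thus $I_L(X)$ is the radical of the annihilator of $M$ in
$R(L)$. The support of $M$ over $P$ is invariant under $W_L$, and $W_L$
is transitive on the primes over $\fq\cap R(L)$. It follows that
$I_L(X)\subseteq\fq$ if and only if $M_\fq\neq0$.

Let $H=(L\cap U)^\perp$, so that $C=H/K$ is a subtorus of $\T/K$. The
characters of $\T/K$ which are non-trivial on $C$ are those outside $U$,
and none of them lies in $\fq$. By (E),
$$M_\fq\cong P_\fq\otimes_{\Sym(U)}H^*_{\T/H}(\Phi^CZ).$$
The prime $\fq$ meets $\Sym(U)$ in the augmentation ideal. By the graded
Nakayama lemma, $M_\fq\neq0$ if and only if $H^*_{\T/H}(\Phi^CZ)\neq0$.
Since $\T/H$ is connected and $\Phi^CZ=D\Phi^HX$ is finite, this holds if
and only if $\Phi^HX\not\simeq0$.
\end{proof}

\section{Matching the finite subgroups}\label{sec:admissible}
The two kinds of equivalence in our theorems will be handled together by
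means of the following notion.

\begin{defn}
A graded equivalence $F:\cC_G\lra\cC_{G'}$ is {\em admissible} if $r=r'$
and there is a bijection from $W$-orbits of finite index sublattices of
$\Lambda$ to $W'$-orbits of finite index sublattices of $\Lambda'$ with
the following property. Whenever $L$ corresponds to $L'$, the functor $F$
takes $\cB(L)$ onto $\cB(L')$, and there is an isomorphism of graded
rings $R(L)\cong R(L')$ taking $I_L(X)$ to $I_{L'}(FX)$ for every $X$.
\end{defn}

The inverse of an admissible equivalence is admissible.

\subsection{Without the smash product}
\begin{prop}\label{prop:plain}
Suppose $C_G(\T)=\T$, as is the case when $G$ is connected. If
$F:\cC_G\lra\cC_{G'}$ is a graded equivalence, then $C_{G'}(\T')=\T'$ and
$F$ is admissible.
\end{prop}

\begin{proof}
For any subgroup $K$, a maximal torus of $W_G(K)$ is the image of a
maximal torus of $C_G(K)$. Hence $W_G(K)$ has rank at most $r$, with
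equality if and only if $K$ is finite and conjugate to a subgroup of
$C_G(\T)$. Thus $r$ is the largest rank of an atom, and $r=r'$. Call an
atom {\em large} if it has rank $r$.

Since $C_G(\T)=\T$, the large atoms of $\cC_G$ are the summands of the
categories $\cB(L)$. Let $Q=W_G(L^\perp)$, and let $W^0\subseteq W_L$ be
the Weyl group of $Q_e$. Then $\pi_0Q=W_L/W^0$, and this acts faithfully
on $H^*(BQ_e)=P^{W^0}$ by Galois theory. By Lemma \ref{lem:centre},
$\cB(L)$ is a single atom, and $R(L)$ is its centre modulo nilpotents.

Next let $\epsilon\in Z(\cC_G)$ be an idempotent. On each $\cB(L)$ it is
either 0 or 1. By Lemma \ref{lem:point} there is an object $Y\in\cB(L)$
with $[S^0,Y]_*\neq0$, and $\epsilon$ acts on this group through
$\epsilon_{S^0}$, that is, by the scalar
$\phi_{L^\perp}(\epsilon_{S^0})=\phi_\T(\epsilon_{S^0})$. Thus $\epsilon$
takes the same value on all large atoms. The category $\cC_{G'}$ must
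have the same property.

Suppose that $C=C_{G'}(\T')$ is larger than $\T'$. Choose a finite
subgroup $K\subseteq C$ meeting every component. As $C_e=\T'$ is central
in $C$, the subgroup $K$ is cotoral in $C$. Both $\T'$ and $C$ have finite
Weyl group, so some idempotent of the Burnside ring is 1 at $\T'$ and 0
at $C$. It acts as 1 on $\cB_1$ and as 0 on $\cB_K$, and each of these
contains a large atom. This contradiction shows that $C=\T'$.

The large atoms on both sides are now the categories $\cB(L)$, so $F$
matches them up. It preserves their centres modulo nilpotents, and
therefore also the ideals $I_L(X)$.
\end{proof}

\subsection{With the smash product}
\begin{prop}\label{prop:tensor}
Let $F$ be a tensor triangulated equivalence from the homotopy category
of all rational $G$-spectra to that of all rational $G'$-spectra. Then
$|\pi_0G|=|\pi_0G'|$, and the restriction of $F$ to $\cC_G$ is admissible.
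\end{prop}

\begin{proof}
Two indecomposable objects of $\cC_G^0$ lie in the same $\cB_K$ exactly
when their smash product is non-zero. Hence $F$ takes each non-zero
$\cB_K$ onto some $\cB_{K'}$. Put $Q=W_G(K)$. By Lemma \ref{lem:point},
$\Phi^K$ is a monoidal equivalence from the localizing subcategory
generated by $\cB_K$ to the category of free $Q$-spectra, whose unit is
$EQ_+$. Thus $F$ induces an isomorphism $H^*(BW_G(K))\cong
H^*(BW_{G'}(K'))$ compatible with the actions on $\cB_K$ and $\cB_{K'}$.
In particular the two Weyl groups have the same rank, and so $r=r'$.
Also $\phi_K(a)=\phi_{K'}(Fa)$ for $a\in[S^0,S^0]_0$, since $\phi_K(a)$ is
the scalar by which $a$ acts on $\cB_K$.

We claim that $F$ preserves the number of components of $Q$. Consider the
non-zero $Y\in\cF_Q$ such that, for every $X\in\cF_Q$, the spectrum $X\sm
Y$ is a wedge of suspensions of $Y$. One of them is $Q_+$. The category
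$\cF_Q$ has the Krull--Schmidt property, and suspension acts freely on
the isomorphism classes of indecomposables, so its split Grothendieck
group is a free $\Z[t,t^{-1}]$-module. Decomposing $Q_+\sm Y$ in two ways
gives $a[Y]=b[Q_+]$ with $a\neq0$. The indecomposable summands of $Q_+$
correspond to the simple modules for $[Q_+,Q_+]_0=\Q[\pi_0Q]$. Their
lowest homotopy groups distinguish them up to suspension, and the one
belonging to the trivial module occurs once. If $c$ is its coefficient in
$[Y]$, we find that $ac=b$, and so $[Y]=c[Q_+]$. Thus $Y$ is a wedge of
suspensions of $Q_+$. The least value of $\dim[Y,Y]_0$ is therefore
$|\pi_0Q|$, which proves the claim.

Together with Lemma \ref{lem:dim}, this shows that $F$ preserves the pair
$(\dim Q,|\pi_0Q|)$. In the lexicographic order this pair is largest when
$K=1$, so $\dim G=\dim G'$ and $|\pi_0G|=|\pi_0G'|$. If $K'$ corresponds
to $K=1$, equality of dimensions shows that $K'$ is finite and
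centralizes $G'_e$. Equality of the numbers of components then shows that
$K'\subseteq G'_e$. Hence $K'$ is central in $G'_e$ and lies in $\T'$.
It follows that $F$ carries $\phi_\T=\phi_1$ to $\phi_{\T'}$.

Finally, a subgroup $K$ with $\cB_K\neq0$ has $\phi_K=\phi_\T$ exactly
when it is conjugate to a finite subgroup of $\T$. So $F$ matches these
subgroups with the finite subgroups of $\T'$, and it is admissible.
\end{proof}

\section{Recognizing a lattice}\label{sec:lattice}
In this section $V$ is a rational vector space of dimension $r\geq2$, and
$\Gamma\subset GL(V)$ is a finite group containing $-1$. All lattices
have full rank, and a subscript $p$ denotes the tensor product with
$\Z_p$. A line, hyperplane or lattice in $V$ is {\em generic} if its
stabilizer in $\Gamma$ is $\{\pm1\}$.

\subsection{Agreement sets}
For $\Z_p$-lattices $L,M\subset V_p$, let $A_p(L,M)$ be the set of lines
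$\ell\subset V_p$ with $L\cap\ell=M\cap\ell$. It is open and closed in the
space $\PP(V_p)$ of lines, and it is the whole space only when $L=M$. For
lattices $L,M\subset V$, the {\em agreement set} is the open and closed
subset
$$A(L,M)=\prod_pA_p(L_p,M_p)\subseteq\prod_p\PP(V_p).$$
A line $\ell\subset V$ belongs to it if and only if $L\cap\ell=M\cap\ell$.
If $A(L,M)$ is non-empty then it determines each of its factors. It is
non-empty when $M$ has prime index in $L$, because $r\geq2$.

\begin{lemma}\label{lem:generic}
Let $\Lambda$ be a $\Gamma$-invariant lattice.

(i) Every non-empty open subset of $\prod_p\PP(V_p)$ contains a Zariski
dense set of generic lines. The generic hyperplanes are Zariski dense in
the space of hyperplanes, and all but finitely many lines lie in a
generic hyperplane.

(ii) Fix a generic hyperplane $U$, and let $M\subseteq\Lambda$ be a
sublattice. For all large primes $q$, the lattice $M[q]=(M\cap U)+qM$ is
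generic. It has index $q$ in $M$, and $M[q]\cap U=M\cap U$.

(iii) Any two generic sublattices of $\Lambda$ are joined by a chain of
generic sublattices in which consecutive terms have non-empty agreement
set.
\end{lemma}

\begin{proof}
(i) A line which is not generic lies in a rational eigenspace of a
non-scalar element of $\Gamma$. There are finitely many such eigenspaces,
and they are proper subspaces. The first statement now follows from weak
approximation, and the second is proved by applying the same remark to
the dual space. If $\ell$ lies in no generic hyperplane, its annihilator
is covered by the corresponding eigenspaces in the dual, and so is equal
to one of them.

(ii) Let $\xi$ be a primitive linear form on $\Lambda$ with kernel $U$.
For non-scalar $\gamma\in\Gamma$ we have $\xi\wedge\gamma^*\xi\neq0$, and
this remains true modulo all large primes $q$. Hence $\gamma$ does not
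preserve $\Lambda[q]_q$. If also $q$ does not divide $|\Lambda:M|$, then
$M[q]_q=\Lambda[q]_q$, so $M[q]$ is generic. The other assertions are
clear.

(iii) Given $L$, choose a chain $L=L_0\subset L_1\subset\cdots\subset
L_n=\Lambda$ with steps of prime index. For any large $q$, the chain
$L,L_0[q],L_1[q],\ldots,\Lambda[q]$ is as required. The same $q$ may be
used for both of the given lattices.
\end{proof}

\subsection{One prime at a time}
Let $\Lambda$ be a $\Z_p$-lattice in $V_p$. For a lattice
$L\subseteq\Lambda$, let $\cS(L,\Lambda)$ be the collection of non-empty
sets of the form $A_p(L,N)$ with $N\subseteq\Lambda$. A member is {\em
proper} if it is not the whole of $\PP(V_p)$.

\begin{lemma}\label{lem:local}
(i) We have $L=\Lambda$ if and only if $\PP(V_p)$ is not the union of two
proper members of $\cS(L,\Lambda)$.

(ii) The collection $\cS(\Lambda,\Lambda)$ determines $\Lambda$ up to
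multiplication by a power of $p$.

(iii) If $M$ has index $p$ in $L$, and $N$ is any lattice with
$A_p(L,N)=A_p(L,M)$, then $N=M$.
\end{lemma}

\begin{proof}
Represent each line by a primitive vector $x$ of $L$. If $N\subseteq L$,
the line belongs to $A_p(L,N)$ exactly when $x\in N$. If $N\supseteq L$,
it does so exactly when $x\notin pN$.

(i) Suppose $L=\Lambda$. If $A_p(L,N_1)$ and $A_p(L,N_2)$ cover
$\PP(V_p)$, then $L=N_1\cup N_2$, so that $N_1=L$ or $N_2=L$. Suppose
instead that $L\neq\Lambda$, and choose $N_1\subseteq\Lambda$ containing
$L$ with index $p$. Then $pN_1/pL$ is a line in $L/pL$. As $r\geq2$, there
is a lattice $N_2$ of index $p$ in $L$ containing $pN_1$. The sets
$A_p(L,N_1)$ and $A_p(L,N_2)$ are non-empty and proper, and they cover
$\PP(V_p)$.

(ii) The maximal proper members of $\cS(\Lambda,\Lambda)$ are the inverse
images of the hyperplanes under the reduction map
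$\PP(V_p)\lra\PP(\Lambda/p\Lambda)$. They determine when two lines have
the same reduction. If $\Lambda'$ is not a multiple of $\Lambda$, there is
a basis $(e_i)$ of $\Lambda$ such that $(p^{n_i}e_i)$ is a basis of
$\Lambda'$, with $n_1<n_2$. The lines through $e_2$ and $e_1+e_2$ then
have the same reduction for $\Lambda'$ but not for $\Lambda$.

(iii) Each $x\in M\setminus pL$ spans a line of $A_p(L,M)$, and so is a
primitive vector of $N$. These vectors generate $M$, since $pL$ is a
proper subgroup of $M$. Hence $M\subseteq N$. If $N\neq M$, choose $y\in
N\setminus M$ with $py\in M$. As $py$ is not primitive in $N$, it lies in
$pL$. Thus $y\in L$, and $L=M+\Z_py\subseteq N$. Now each $x\in L\setminus
M$ spans a line outside $A_p(L,N)$, so it lies in $pN$. These vectors
generate $L$, so $L\subseteq pN$ and $A_p(L,N)$ is empty. This is a
contradiction.
\end{proof}

\subsection{All primes together}
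\begin{prop}\label{prop:lattice}
Let $\Lambda$ and $\Lambda'$ be $\Gamma$-invariant lattices in $V$. Let
$L\mapsto L'$ be a bijection from the generic sublattices of $\Lambda$ to
those of $\Lambda'$ such that $A(L,M)=A(L',M')$ for all $L$ and $M$. Then
there is a rational number $c>0$ with $\Lambda'=c\Lambda$ and $L'=cL$ for
all generic $L$.
\end{prop}

\begin{proof}
Fix a prime $p$ and a generic lattice $L\subseteq\Lambda$. We claim that
$\cS(L_p,\Lambda_p)$ is the collection of $p$-factors of the non-empty
sets $A(L,M)$ with $M\subseteq\Lambda$ generic. Indeed, suppose
$N\subseteq\Lambda_p$ has $A_p(L_p,N)\neq\emptyset$. Let $M_0$ be the
lattice equal to $N$ at $p$ and to $L$ at all other primes, and take
$M=M_0[q]$ for a large prime $q$. This proves the claim, and it follows
that
$$\cS(L_p,\Lambda_p)=\cS(L'_p,\Lambda'_p).$$

By Lemma \ref{lem:local}(i), $L_p=\Lambda_p$ if and only if
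$L'_p=\Lambda'_p$. Taking $L=\Lambda[q]$ and applying Lemma
\ref{lem:local}(ii), we find that $\Lambda'_p=p^{a_p}\Lambda_p$ for some
integer $a_p$. Almost all $a_p$ are zero, so $\Lambda'=c\Lambda$ with
$c=\prod_pp^{a_p}$. Rescaling does not change agreement sets, so we may
suppose that $c=1$.

We now prove that $L'_p=L_p$ by induction on $|\Lambda_p:L_p|$. We have
dealt with index 1. Otherwise choose $\tilde L\subseteq\Lambda$ containing
$L$ with index $p$. For a large prime $q$, put $L_1=L[q]$ and $L_2=\tilde
L[q]$. The set $A(L,L_1)$ is non-empty and its $p$-factor is the whole
space, so $L'_p=(L_1')_p$. By induction, $(L'_2)_p=\tilde L_p$. The set
$A(L_2,L_1)$ is non-empty, and comparing $p$-factors gives
$$A_p(\tilde L_p,L'_p)=A_p(\tilde L_p,L_p).$$
By Lemma \ref{lem:local}(iii), $L'_p=L_p$.
\end{proof}

\section{The root datum}\label{sec:roots}
Throughout this section $F:\cC_G\lra\cC_{G'}$ is admissible. We write $\pm
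W$ for the group generated by $W$ and $-1$. Genericity in $V$ refers to
$\pm W$, and genericity in $V'$ refers to $\pm W'$. Our aim is the
following.

\begin{prop}\label{prop:roots}
We have $|W|=|W'|$, and there is an isomorphism $g:\Lambda\lra\Lambda'$
taking $\Delta$ to $\Delta'$ and $\pm W$ to $\pm W'$. If $r\geq2$, it may
be chosen so that $F\wp(N)=\wp(gN)$ for every subgroup
$N\subseteq\Lambda$.
\end{prop}

Suppose that $L$ corresponds to $L'$. By Molien's formula, the Hilbert
series of $R(L)$ determines $|W_L|$. By Lemma \ref{lem:dim} and
\eqref{eq:dim}, the category $\cB(L)$ determines $|\Delta\cap L|$. Thus
\begin{equation}\label{eq:numbers}
|W_L|=|W'_{L'}|\qquad\mbox{and}\qquad|\Delta\cap L|=|\Delta'\cap L'|.
\end{equation}

If $r=0$ there is nothing to prove. If $r=1$, then $W_L=W$ for every $L$,
so $|W|=|W'|$. The root set in $\Lambda=\Z$ is $\emptyset$, $\{\pm1\}$ or
$\{\pm2\}$, and the number of $L$ which contain a root is 0, 1 or 2
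accordingly. This proves the proposition in rank 1, and from now on we
assume $r\geq2$.

\subsection{Generic sublattices}
Generic sublattices exist by Lemma \ref{lem:generic}(ii), and they are the
ones for which $|W_L|$ is least. By \eqref{eq:numbers} they correspond to
generic sublattices, and
\begin{equation}\label{eq:scalars}
|W\cap\{\pm1\}|=|W'\cap\{\pm1\}|.
\end{equation}

A {\em chart} at a generic lattice $L$ is a pair $(L',g)$, where $L'$ is a
lattice corresponding to $L$ and $g:V\lra V'$ is a linear isomorphism,
taken up to scalars, such that
\begin{equation}\label{eq:chart}
F\wp(L\cap U)=\wp(L'\cap gU)\quad\mbox{for every subspace }U\subseteq V.
\end{equation}
Charts exist. Indeed, $R(L)$ is either $P$ or its subring of polynomials
of even degree, so $\Proj\,R(L)=\Proj\,P$. The isomorphism $R(L)\cong
R(L')$ gives an isomorphism of projective spaces over $\Q$, which is
induced by a linear map $g$. Then \eqref{eq:chart} is Lemma
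\ref{lem:support}, applied to the primes generated by $U$ and $gU$. Note
that if $(L',g)$ is a chart, then so is $(w'L',w'g)$ for any $w'\in W'$.

\begin{lemma}\label{lem:charts}
There is an isomorphism $g:\Lambda\lra\Lambda'$ taking $\pm W$ to $\pm W'$
such that $(gL,g)$ is a chart at every generic sublattice $L$.
\end{lemma}

\begin{proof}
Suppose that $(L',g)$ and $(M',h)$ are charts at $L$ and $M$, and that
$A(L,M)$ is non-empty. For each line $\ell\subset V$ in $A(L,M)$ we have
$\wp(L'\cap g\ell)=\wp(M'\cap h\ell)$, and hence $g\ell=w'h\ell$ for some
$w'\in W'$. These lines are Zariski dense by Lemma \ref{lem:generic}(i),
and $W'$ is finite. So one $w'$ serves for a dense set of lines, and
$g=w'h$ up to a scalar. Thus $(w'M',g)$ is a chart at $M$.

Fix a chart at one generic lattice, with linear map $g$. By Lemma
\ref{lem:generic}(iii), every generic $L$ has a chart $(L',g)$ with this
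same $g$. The lattice $L'$ is unique: two choices agree on all generic
lines by \eqref{eq:chart}, and so are equal by Lemma
\ref{lem:generic}(i). The same argument applies to $F^{-1}$ and $g^{-1}$,
so $L\mapsto L'$ is a bijection between the generic sublattices of
$\Lambda$ and of $\Lambda'$.

Identify $V$ with $V'$ using $g$. For $w\in W$, the pair $(L',w^{-1})$ is
a chart at $wL$, and so is $((wL)',1)$. By the first paragraph, $w$ is a
scalar multiple of an element of $W'$. Both have finite order, so the
scalar is $\pm1$. By symmetry $\pm W=\pm W'$.

If $\ell$ is a generic line, then $L\cap\ell=M\cap\ell$ if and only if
$\wp(L\cap\ell)=\wp(M\cap\ell)$. By \eqref{eq:chart} this holds if and
only if $L'\cap\ell=M'\cap\ell$. The open and closed sets $A(L,M)$ and
$A(L',M')$ therefore contain the same generic lines, so they are equal.
Now apply Proposition \ref{prop:lattice} and rescale $g$.
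\end{proof}

We use $g$ to identify $\Lambda$ with $\Lambda'$, and write $\Gamma=\pm
W=\pm W'$. It follows from \eqref{eq:scalars} that $|W|=|W'|$.

\subsection{The other sublattices}
The roots are detected at lattices which need not be generic, so we must
identify these as well.

\begin{lemma}\label{lem:all}
Every finite index sublattice $M\subseteq\Lambda$ corresponds to itself,
and $F\wp(N)=\wp(N)$ for every subgroup $N\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Suppose $M$ corresponds to $M'$. We have morphisms
$$\pi:\Proj\,P\lra\Proj\,R(M),\qquad\pi':\Proj\,P\lra\Proj\,R(M'),$$
which are the quotients by $W_M$ and $W'_{M'}$, and an isomorphism
$\psi:\Proj\,R(M)\lra\Proj\,R(M')$. A proper subspace $U\subset V$
generates a prime of $P$, and we write $x_U$ for this point of
$\Proj\,P$. If $U$ is a hyperplane, then $x_U$ is a rational point.

Let $U$ be a generic hyperplane. By Lemma \ref{lem:generic}(ii) there is a
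generic lattice $L$ with $L\cap U=M\cap U$, so $F\wp(M\cap U)=\wp(M\cap
U)$ by Lemma \ref{lem:charts}. Choose a point $x'$ with
$\pi'(x')=\psi\pi(x_U)$, and let $U'$ be the space of linear forms
vanishing at it. By Lemma \ref{lem:support}, $F\wp(M\cap U)=\wp(M'\cap
U')$. Hence there is an element $\gamma_U\in\Gamma$ with $M'\cap
U'=\gamma_U(M\cap U)$. In particular $U'=\gamma_UU$ is a hyperplane, and
$x'=x_{U'}$. Thus
$$\psi\pi(x_U)=\pi'(x_{\gamma_UU})\qquad\mbox{and}\qquad
\gamma_U^{-1}M'\cap U=M\cap U.$$

Some value $\gamma$ of $\gamma_U$ occurs for a Zariski dense set of
hyperplanes, so $\psi\pi=\pi'\gamma$ as morphisms. For every generic
hyperplane $U$ it follows that $\gamma_UU$ and $\gamma U$ lie in the same
$W'_{M'}$-orbit. By genericity $\gamma_U\in\pm W'_{M'}\gamma$, and so
$\gamma_U^{-1}M'=\gamma^{-1}M'$. Thus $M$ and $\gamma^{-1}M'$ agree on
every generic hyperplane. By Lemma \ref{lem:generic}(i) they agree on all
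but finitely many lines, and are therefore equal. As $\Gamma=\pm W'$, the
lattices $M$ and $M'$ lie in the same $W'$-orbit.

Since $\psi\pi=\pi'\gamma$, Lemma \ref{lem:support} gives
$$F\wp(M\cap U)=\wp(\gamma M\cap\gamma U)=\wp(M\cap U)$$
for every proper subspace $U$. For $U=V$ the same conclusion follows by
taking $\fq$ to be the augmentation ideal. Finally, every subgroup of
$\Lambda$ has the form $M\cap U$ for suitable $M$ and $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:roots}]
It remains to show that $\Delta=\Delta'$. By \eqref{eq:numbers} and Lemma
\ref{lem:all}, $|\Delta\cap M|=|\Delta'\cap M|$ for every $M$ of finite
index. Taking $M=\Z\lambda+n\Lambda$ with $n$ sufficiently divisible, we
see that $\Z\lambda$ meets $\Delta$ if and only if it meets $\Delta'$. If
$\alpha\in\Delta$, then $\Z\alpha$ contains some $\alpha'\in\Delta'$, and
$\Z\alpha'$ in turn contains an element of $\Delta$. Since $\Delta$ is
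reduced, that element is $\pm\alpha$, and so $\alpha'=\pm\alpha$. Thus
$\Delta\subseteq\Delta'$, and equality holds by symmetry.
\end{proof}

\begin{cor}\label{cor:iso}
If there is an admissible equivalence $\cC_G\simeq\cC_{G'}$, then the
isomorphism $g$ of Proposition \ref{prop:roots} is induced by an
isomorphism $G_e\cong G'_e$.
\end{cor}

\begin{proof}
Identify the lattices using $g$. A root $\alpha$ gives reflections
$s_\alpha\in W$ and $s'_\alpha\in W'$. Both negate $\alpha$ and act
trivially on $V/\Q\alpha$, so their product is unipotent. It lies in the
finite group $\pm W=\pm W'$, so it is the identity. The coroots therefore
agree, and $g$ is an isomorphism of root data. Every such isomorphism is
induced by an isomorphism of compact connected groups \cite[\S4]{Bourbaki}.
\end{proof}

\section{Conclusion}\label{sec:end}
\subsection{The theorems}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rigid}]
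By Proposition \ref{prop:plain}, the equivalence is admissible and
$C_{G'}(\T')=\T'$. By Corollary \ref{cor:iso}, $G\cong G'_e$. The Weyl
group of $G'_e$ is thus a subgroup of $W'=N_{G'}(\T')/\T'$ of order $|W|$,
and the quotient is $\pi_0G'$. Since $|W|=|W'|$, the group $G'$ is
connected. This proves Theorem \ref{thm:main}. Theorem \ref{thm:rigid} is
the last assertion of Proposition \ref{prop:roots}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
A graded equivalence preserves compact objects. From the finite integral
or $p$-local $G$-spectra we obtain $\cC_G$ by tensoring the groups of maps
with $\Q$ and splitting idempotents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
The first statement follows from Proposition \ref{prop:tensor} and
Corollary \ref{cor:iso}. There are only finitely many extensions of a
given finite group $\pi$ by $G_e$, up to isomorphism of groups. Indeed,
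$\mathrm{Out}(G_e)$ has finitely many conjugacy classes of finite
subgroups by the Jordan--Zassenhaus theorem, and for each outer action
the second cohomology group of $\pi$ with coefficients in the centre of
$G_e$ is finite.
\end{proof}

\begin{remark}
For connected $G$ and $G'$, an equivalence of the toral blocks is already
enough. The toral block is a direct factor of $\cC_G$, its atoms are
exactly the categories $\cB(L)$, and the subcategories $\wp(N)$ remain
distinct for distinct $W$-orbits when intersected with it. The arguments
of Sections \ref{sec:admissible} and \ref{sec:roots} therefore apply to
it unchanged. So the derived category of the toral model of
\cite{AGtoral,gtoralq} is a complete invariant of compact connected Lie
groups.
\end{remark}

\subsection{Examples}
\begin{example}
There are three connected groups with the Lie algebra of $U(2)$. They have
equivalent categories of free rational spectra, but by Theorem
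\ref{thm:main} their full categories are inequivalent. What distinguishes
them is the divisibility of the root and the coroot.
$$\begin{array}{l|cc}
G&\alpha\mbox{ divisible by }2&\alpha^\vee\mbox{ divisible by }2\\
\hline
U(2)&\mbox{no}&\mbox{no}\\
U(1)\times SU(2)&\mbox{yes}&\mbox{no}\\
U(1)\times SO(3)&\mbox{no}&\mbox{yes}
\end{array}$$
\end{example}

\begin{example}
The groups $Sp(n)$ and $SO(2n+1)$ have the same lattice with the same
action of $W$. They have the same space of subgroups of $\T$, and the same
rings $R(L)$. It is the duality of Lemma \ref{lem:dim} that separates
them.
\end{example}

\begin{example}
Let $\zeta$ generate the centre of $SU(5)$, and let $G_a$ be the quotient
of $SU(5)\times SU(5)$ by the subgroup generated by $(\zeta,\zeta^a)$.
Automorphisms of $SU(5)\times SU(5)$ act on the centre by signed
permutations, so $G_1\not\cong G_2$. Their character lattices become
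isomorphic as $W$-modules after localizing at any prime: at $p=5$ one
rescales the second factor by a unit. By Corollary \ref{cor:integral},
their categories of $p$-local spectra are nevertheless inequivalent for
every $p$.
\end{example}

\begin{example}
Theorem \ref{thm:rigid} fails for the circle. Any permutation of the
finite subgroups gives a self-equivalence of the standard model, which is
recalled in \cite[Section 3]{u2q}.
\end{example}

\begin{example}\label{eg:finite}
The following groups are borrowed from Th\'evenaz's work on Burnside rings
\cite{Thevenaz}. For $a=2,4$, let $G_a=(\Z/11)^2\rtimes\Z/5$, where a
generator of $\Z/5$ acts by $\mathrm{diag}(3,3^a)$. The two groups are not
isomorphic. For a finite group, $\cC_G$ is the product of the bounded
derived categories of the algebras $\Q[W_G(K)]$. In both cases the
non-trivial subgroups contribute the Weyl groups $\Z/11\rtimes\Z/5$
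(twice), $\Z/11$ (twice), $\Z/5$ (once) and the trivial group (four
times). In both cases
$$\Q[G_a]\cong\Q[\Z/5]\times M_5(\Q(\sqrt{-11}))^2\times M_5(\Q(\zeta_{11}))^2.$$
Hence $\cC_{G_2}\simeq\cC_{G_4}$ as triangulated categories, and Theorem
\ref{thm:main} cannot hold without some hypothesis on $G$.
\end{example}

\end{document}
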